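# A Classification of the Friedmann–Robertson–Lemaître–Walker Cosmologies Solvable by Elliptic and Theta Functions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Many exact Friedmann–Robertson–Lemaître–Walker (FRLW) cosmologies are written with elliptic functions. D'Ambroise [1] used Weierstrass, Jacobi and theta functions to solve the conformal time equation with curvature, a cosmological constant and density $D_1/a^3+D_2/a^4$. Solutions with further fluids, in cosmic time or in other dimensions appear in [2, 3, 4]. These works exhibit solvable models but do not say which other models are solvable. For elementary functions, Chebyshev's theorem answers that question for models with two terms [5, 6]. For a single algebraic integral with given coefficients, reducibility to elliptic integrals is decidable [7], but this does not produce a list of models.

We give the list, for any number of fluids with any real constant equations of state, in any dimension. It contains families whose curves have genus greater than one. For example, flat $\Lambda$CDM in $d$ spatial dimensions is solvable in conformal time exactly when $d=2,3,4,6,8,12,20,24$. We also show that the method of [1], applied to a power of $a$, accounts for every case in which the scale factor is an explicit function of time, apart from one algebraic family. With three or more terms and commensurable exponents, the negative statements hold for generic densities, and this restriction cannot be removed.

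Section 2 defines solutions in closed form, and section 3 derives obstructions to them. Section 4 introduces the model and states the two theorems. Sections 5 and 6 prove the first, and section 7 proves the second.

## 2 Elliptic and theta functions

We work with meromorphic functions of $s$ on a disc, which may be shrunk at will. A *closed-form field* is obtained from $\mathbb C(s)$ by finitely many of the following steps, with $f$ nonconstant.

- (a) Adjoin an algebraic element.
- (b) Adjoin one of $f$ and $e^f$, the other being present.
- (c) Adjoin $f$ or the pair $\wp(f),\wp'(f)$, the other being present.
- (d) Adjoin $\zeta(f)$, when $f,\wp(f),\wp'(f)$ are present.
- (e) Adjoin $\sigma(f)$, when $f,\wp(f),\wp'(f),\zeta(f)$ are present.

The lattice of the Weierstrass functions is constant but may change from step to step. A function is *in closed form* if it lies in such a field. This includes all finite compositions of algebraic and elementary functions, Jacobi functions, theta functions $\theta_i(\cdot,\tau)$, and elliptic integrals of all three kinds, with constant moduli and parameters [8, chapters 20–22].

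Let $L$ be a closed-form field and $D$ a nonzero $L$-multiple of $d/ds$. Let $\Omega$ be the space of Kähler differentials of $L/\mathbb C$, that is, of rational 1-forms on a variety with function field $L$. Call $\varphi\in\Omega$ *basic* if $\varphi(D)=0$ and $\iota_Dd\varphi=0$. To steps (b)–(e) attach the forms

$$
\begin{aligned}
\varphi_1&=\frac{de^f}{e^f}-df, & \varphi_2&=df-\frac{d\wp}{\wp'},\\
\varphi_3&=d\zeta+\wp\,\frac{d\wp}{\wp'}, & \varphi_4&=\frac{d\sigma}{\sigma}-f\,d\zeta-(f\wp+\zeta)\frac{d\wp}{\wp'},
\end{aligned}\tag{2.1}
$$

where $\wp=\wp(f)$ and so on. All four vanish on $D$. The first three are closed, and direct calculation gives

$$d\varphi_4=\varphi_3\wedge\varphi_2. \tag{2.2}$$

Hence all four are basic. The next argument is that of Ax and Rosenlicht [9].

**Lemma 1.** *Basic forms that are independent over $\mathbb C$ are independent over $L$. The forms (2.1) of the tower span the basic forms over $\mathbb C$, and span the annihilator of $D$ over $L$.*

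*Proof.* The Lie derivative along $D$ kills basic forms. Apply it to a shortest $L$-linear relation with one coefficient equal to $1$. All the coefficients are then seen to be constant, which proves the first claim. By induction along the tower, $ds$ and the forms (2.1) span $\Omega$. So the forms (2.1) span the annihilator of $D$, and the first claim gives the rest. ∎

## 3 Integration in closed form

Let $\omega$ be a meromorphic differential on a compact Riemann surface $X$, and let $X^\circ$ be the complement of a finite set containing its poles. We regard $H^1(X)$ as a subspace of $H^1(X^\circ)$ and define two spaces.

- $V(\omega)$ is the smallest subspace of $H^1(X^\circ,\mathbb Q)$ whose complexification contains the class of $\omega$.
- $H_{\rm ell}(X)$ is the sum of the two-dimensional Hodge substructures of $H^1(X,\mathbb Q)$.

Call $\omega$ *reducible* if its pull-back to some finite cover of $X$ is also the pull-back of a closed rational 1-form on a smooth projective variety $M$ whose Albanese variety is isogenous to a product of elliptic curves. This property is algebraic, so it is preserved by field automorphisms of $\mathbb C$.

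Without step (e), the first assertion below follows from the Liouville theorems of Hebisch [10] and Pila and Tsimerman [7]. Theta functions need an additional argument, because $\varphi_4$ is not closed.

**Lemma 2.** *Suppose that a closed-form field $L$ contains $\mathbb C(X)$ and an element $F$ with $(dF-\omega)(D)=0$. Then $\omega$ is reducible. Every reducible $\omega$ satisfies*

$$V(\omega)\cap H^1(X,\mathbb Q)\subset H_{\rm ell}(X). \tag{3.1}$$

*Proof.* The form $dF-\omega$ is closed, hence basic. By Lemma 1,

$$dF-\omega=\varphi+\sum_j\kappa_j\varphi_{4,j},\qquad \kappa_j\in\mathbb C, \tag{3.2}$$

where $\varphi$ is a constant combination of forms $\varphi_1,\varphi_2,\varphi_3$. Differentiating gives

$$\sum_j\kappa_j\,\varphi_{3,j}\wedge\varphi_{2,j}=0. \tag{3.3}$$

The universal vector extension $E^\natural$ of an elliptic curve $E$ is the quotient of the $(u,v)$-plane by the pairs (period, quasi-period). It is a commutative algebraic group. Its function field is generated by $\wp(u)$, $\wp'(u)$ and $\hat\zeta=\zeta(u)-v$, and its invariant forms are $du$ and $-dv=d\hat\zeta+\wp\,du$.

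Let $Y$ be a variety with function field $L$. The functions $f_j,\wp(f_j),\wp'(f_j),\zeta(f_j)$ define a rational map $\Phi$ from $Y$ to $G=\prod_j(\mathbb C\times E_j^\natural)$. The forms $\varphi_{2,j},\varphi_{3,j}$ are pull-backs of invariant forms on $G$, and

$$\sum_j\kappa_j\varphi_{4,j}=\sum_j\kappa_j\frac{d\sigma_j}{\sigma_j}-\Phi^*\psi,\qquad \psi=\sum_j\kappa_j\big(f_j\,d\hat\zeta_j+(f_j\wp_j+\hat\zeta_j)\,du_j\big).$$

By (2.2), $-d\psi$ is the invariant 2-form whose pull-back is the left side of (3.3).

Let $G'$ be the smallest coset of an algebraic subgroup containing $\Phi(Y)$. For large $k$, the map $(y_i,y_i')\mapsto\sum_{i\le k}(\Phi(y_i)-\Phi(y_i'))$ dominates that subgroup. Hence an invariant 1-form that vanishes on $Y$ vanishes on $G'$. By Lemma 1, (3.3) is a formal consequence of the $\mathbb C$-linear relations among the $\varphi_{2,j},\varphi_{3,j}$. These relations hold on $G'$, so $\psi|_{G'}$ is closed.

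The subgroup is an extension of an abelian subvariety of $\prod E_j$ by a vector group. So $G'$ is birational to the product of that abelian variety and a projective space. All other terms of (3.2) are pulled back from projective lines and elliptic curves. Thus $\omega$ is, on $Y$, the pull-back of a closed form on a variety $M$ of the required kind. Restricting to a general curve in $Y$ that dominates $X$ shows that $\omega$ is reducible.

Now let $\omega$ be reducible. Write $\pi^*\omega=\Psi^*\psi'$, where $\pi:\widetilde X\to X$ is finite and $\Psi$ maps an open part of $\widetilde X$ into an open set $M^\circ$ on which $\psi'$ is regular. By minimality, $\pi^*V(\omega)\subset\Psi^*H^1(M^\circ,\mathbb Q)$.

The map $\Psi^*$ is strict for the weight filtration, and the weight one part of $H^1(M^\circ)$ is $H^1(M)$ [11]. So if $v\in V(\omega)\cap H^1(X,\mathbb Q)$, then $\pi^*v\in\Psi^*H^1(M,\mathbb Q)\subset H_{\rm ell}(\widetilde X)$. Applying $\pi_*$ gives $v\in H_{\rm ell}(X)$. ∎

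**Lemma 3.** *Let $Q(z)$ be a polynomial of degree $n\ge1$ with $Q(0)\neq0$, and suppose that neither $\alpha$ nor $\alpha-n/2$ is an integer. Put*

$$\mathcal Eh=zh'+\Big(\alpha-\frac{zQ'}{2Q}\Big)h.$$

*Then $\mathcal Eh\neq0$ and $\mathcal Eh\neq1$ for every nonzero rational function $h$.*

*Proof.* The functions $h$ and $\mathcal Eh$ have the same order at $0$, and the same order at $\infty$. In particular $\mathcal Eh\ne0$. At any other point, $\mathcal Eh$ has a pole if $h$ has a pole, or if $Q$ vanishes and $h$ does not. So $\mathcal Eh=1$ would make $h$ a nonzero constant that vanishes at the roots of $Q$. ∎

**Lemma 4.** *Let $P=\sum c_je^{m_jx}$, with $c_j\ne0$ and distinct real $m_j$ spanning a $\mathbb Q$-vector space of dimension $l\ge2$. No closed-form field contains a nonconstant $x$ and an $F$ with $(dF/dx)^2P=1$.*

*Proof.* Suppose that $L$ does, and take $D=d/dx$. Let $\Gamma$ be the group generated by the $m_j$, with basis $\gamma_1,\dots,\gamma_l$. Enlarge $L$ to contain

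$$K_0=\mathbb C(x,e^{\gamma_1x},\dots,e^{\gamma_lx}),\qquad K=K_0(y),\qquad y=1/DF.$$

For $\ell\in{\rm Hom}(\Gamma,\mathbb Q)$, define a derivation of $K$ by $\partial x=0$ and $\partial e^{\gamma x}=\ell(\gamma)e^{\gamma x}$.

*First we show that $\partial^2(1/y)\in DK$.* Let $\mathfrak g$ be the space of derivations $Z$ of $L$ that kill $x$ and give every basic form a constant value. By Lemma 1 it is dual to the space of basic forms. For basic $\varphi$ we have

$$\varphi([Z,D])=0,\qquad \varphi([Z,Z'])=-d\varphi(Z,Z').$$

So $\mathfrak g$ is a Lie algebra commuting with $D$, and closed basic forms vanish on $[\mathfrak g,\mathfrak g]$. By (2.2), $[\mathfrak g,\mathfrak g]$ is therefore central.

The forms $de^{\gamma_ix}/e^{\gamma_ix}-\gamma_i\,dx$ are closed, basic and independent. Hence $\partial$ extends to an element of $\mathfrak g$. Their common kernel $\mathfrak g_0$ contains $[\mathfrak g,\mathfrak g]$ and spans the derivations of $L/K$. For $Z\in\mathfrak g_0$ we have $D(ZF)=Z(1/y)=0$, so $ZF$ is constant. It follows that

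$$Z\partial^2F=\partial^2ZF+2\partial[Z,\partial]F=0.$$

Thus $\partial^2F$ is algebraic over $K$. Its derivative is $\partial^2(1/y)$, and taking the trace proves the claim.

Projecting onto $K_0/y$, we may write the primitive as $A/y$ with $A\in K_0$. Then

$$DA-\frac{DP}{2P}A=\frac34\Big(\frac{\partial P}{P}\Big)^2-\frac{\partial^2P}{2P}. \tag{3.4}$$

*Next we show that (3.4) is impossible for a suitable $\ell$.* The convex hull of the $m_j$ in $\Gamma\otimes\mathbb R$ has an edge whose line misses the origin. If the hull is a segment, this follows from $l\ge2$. Otherwise, one of two edges at a nonzero vertex will do.

The terms of $P$ on this edge sum to $P_0=e^{mx}Q(z)$, where $z=e^{\gamma x}$, the element $\gamma\in\Gamma$ is primitive, $Q(0)\ne0$ and $\deg Q\geq1$. The number $\alpha=-m/(2\gamma)$ is irrational. Choose $\ell(\gamma)=0$ and $\ell(m)=-2$.

Order $\Gamma/\mathbb Z\gamma$ lexicographically, starting with an integer functional that is minimal on the hull exactly along the edge. Then $K_0$ embeds in a field of iterated Laurent series with coefficients in $\mathbb C(x,z)$, on which $D$ and $\partial$ act term by term. In this field $P=P_0U^2$, with $U=1+$ higher terms. The right side of (3.4) is $1+$ higher terms.

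Substitute $A=U\widetilde A$ and divide by $U$. The constant term $h\in\mathbb C(x,z)$ of $\widetilde A$ satisfies

$$\partial h/\partial x+\gamma\,\mathcal Eh=1.$$

Let $h_0(z)x^k$ be the leading term of $h$ at $x=\infty$. Since $\mathcal Eh_0\neq0$, we get $k=0$ and $\mathcal E(\gamma h_0)=1$. This contradicts Lemma 3. ∎

## 4 The FRLW cosmological model

In $d+1$ dimensions, with $d\ge2$, the scale factor satisfies

$$\frac{d(d-1)}2\Big(H^2+\frac{k'}{a^2}\Big)=\kappa_d\rho+\Lambda,\qquad H=\dot a/a .$$

A fluid with $p=w\rho$ contributes a term proportional to $a^{-\nu}$, where $\nu=d(1+w)$. Curvature has $\nu=2$, and $\Lambda$ has $\nu=0$. Collecting equal powers gives $H^2=\sum_{j=1}^rc_ja^{-\nu_j}$ with all $c_j\ne0$.

Define a time $T$ by $dT=a^{-\beta}dt$. Cosmic time is $\beta=0$, and conformal time $\eta$ is $\beta=1$. Then

$$\Big(\frac1a\frac{da}{dT}\Big)^2=\sum_{j=1}^rc_ja^{m_j},\qquad m_j=2\beta-\nu_j,\qquad m_1<\dots<m_r. \tag{4.1}$$

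We call (4.1) *solvable* if it has a parametric solution $a(s),T(s)$ in closed form with $a$ nonconstant. This covers formulas for $a(T)$, formulas for $T(a)$, and every parametrization. The case $r=1$ is elementary, so let $r\ge2$.

Call the $m_j$ *commensurable* if they are rational multiples of one number. In that case write $m_j=m_1+\delta k_j$, with $\delta>0$ and integers $0=k_1<\dots<k_r$ whose greatest common divisor is $1$. Put

$$n=k_r,\qquad \alpha=-\frac{m_1}{2\delta}\in\mathbb Q.$$

With $z$ a suitable constant multiple of $a^\delta$, equation (4.1) says that $dT$ is a constant multiple of

$$\omega=\frac{z^{\alpha}\,dz}{z\sqrt{P_b(z)}},\qquad P_b=1+\sum_{1<j<r}b_jz^{k_j}+z^n,\qquad b_j^n=\frac{c_j^n}{c_1^{\,n-k_j}c_r^{\,k_j}}. \tag{4.2}$$

The densities are *generic* if the $b_j$ are algebraically independent over $\mathbb Q$. This is no condition when $r=2$. For $r\ge3$ it fails only on a set of measure zero, even when the curvature coefficient is held fixed.

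**Theorem 1.** *If the $m_j$ are not commensurable, (4.1) is not solvable for any densities. If they are commensurable and $(n,\alpha)$ appears in the following table, (4.1) is solvable for all densities. Otherwise it is not solvable for any generic densities.*

| $n$ | denominator of $\alpha$ in lowest terms |
|---|---|
| 1 | 1, 2, 3, 4, 6, 8, 12, 20, 24 |
| 2 | 1, 2, 3, 4, 6 |
| 3 | 1, 2 |
| 4 | 1 |

**Theorem 2.** *Assume that the densities are generic if the $m_j$ are commensurable. Then (4.1) has a nonconstant solution $a(T)$ that is in closed form as a function of $T$ if and only if, for some real $\varepsilon\ne0$, either*

1. *every $m_j$ lies in $\{0,\pm\varepsilon,\pm2\varepsilon\}$, or*
2. *the set of exponents is $\{(2i-1)\varepsilon,\,2i\varepsilon\}$ for a positive integer $i$.*

The model of [1] has $(n,\alpha)=(4,1)$ and $\varepsilon=1$. Further consequences of Theorem 1 are read off from the table. In flat models $\eta$ is the comoving distance, up to sign and an additive constant.

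- **Flat space, dust and $\Lambda$, conformal time.** Here $n=1$ and $\alpha=\frac12-\frac1d$. The model is solvable exactly for $d=2,3,4,6,8,12,20,24$.
- **Flat space, dust and dark energy with $w<0$, $d=3$, conformal time.** Here $n=1$ and $\alpha=-1/(6w)$. In the range $-\frac43\le w\le-\frac23$, the solvable values are exactly $w=-\frac43,-\frac{10}9,-1,-\frac45,-\frac23$.
- **Flat space, dust, stiff matter and $\Lambda$, conformal time.** Here $n=2$ and $\alpha=1-\frac1d$. The generic model is solvable exactly for $d=2,3,4,6$.
- **Curvature, $\Lambda$, dust ($\nu=d$) and radiation ($\nu=d+1$), cosmic or conformal time.** Here $n=d+1$. The generic model is solvable exactly for $d\le3$.

Genericity is needed. With $d=5$, dust, curvature and $\Lambda$ give $n=5$ and

$$t=\int\frac{a^2\,da}{\sqrt{a(\widetilde\Lambda a^5-k'a^3+c)}},\qquad \widetilde\Lambda=\frac{2\Lambda}{d(d-1)}.$$

This integral is elliptic when the quintic has a double root.

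## 5 FRLW and elliptic integrals

We construct a solution for each entry of the table.

**For $2\alpha\in\mathbb Z$**, the form $\omega$ is a rational function times $dz/\sqrt{P_b}$ or $dz/\sqrt{zP_b}$. In the listed cases the radicand has degree at most four, so $T$ is elliptic or elementary.

**For $n=2$ and $2\alpha\notin\mathbb Z$**, write $\alpha-\frac12=k/q$ in lowest terms. The table gives $q\in\{3,4,6\}$. With $z=u^q$,

$$\omega=\frac{q\,u^k\,du}{u\sqrt{u^q+u^{-q}+b}}.$$

We use the dihedral symmetry of this curve, as in [12]. Define polynomials $C_k$ by $C_k(u+1/u)=u^k+u^{-k}$, and put

$$\xi=e^{2\pi i/q},\qquad w_0=u+\frac1u,\qquad w_1=\xi u+\frac1{\xi u}.$$

Then $C_q(w_0)=C_q(w_1)=u^q+u^{-q}$, and

$$\xi^k\,dC_k(w_1)-dC_k(w_0)=k(\xi^{2k}-1)\,u^k\,du/u.$$

Therefore

$$\int\omega=\frac{q\,\big(\xi^kJ(w_1)-J(w_0)\big)}{k(\xi^{2k}-1)},\qquad J(w)=\int\frac{C_k'(w)\,dw}{\sqrt{C_q(w)+b}}. \tag{5.1}$$

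For $q=3,4$ the integral $J$ is elliptic or elementary. For $q=6$, the integer $k$ is odd, so $C_k'$ and $C_6$ are even. The substitution $v=w^2$ then leaves a radicand of degree four.

As an example, take $d=3$ and $H^2=\widetilde\Lambda+Aa^{-3}+Ba^{-6}$, with positive coefficients. Put $u=(\widetilde\Lambda/B)^{1/12}a^{1/2}$ and $b=A/(\widetilde\Lambda B)^{1/2}$, and assume $b\neq2$. Then

$$d\eta=\frac{2B^{-1/6}\widetilde\Lambda^{-1/3}\,du}{\sqrt{u^6+u^{-6}+b}}.$$

Here $\xi=e^{i\pi/3}$, $C_6=w^6-6w^4+9w^2-2$ and $du=\frac2{\sqrt3}{\rm Im}(\xi\,dw_1)$. Substituting the argument of $\wp^{-1}$ below brings $J$ to Weierstrass form:

$$\eta=\eta_0\pm\frac{2}{\sqrt3\,B^{1/6}\widetilde\Lambda^{1/3}}\,{\rm Im}\left[e^{i\pi/3}\,\wp^{-1}\Big(\frac34+\frac{b-2}{4w_1^2};\,g_2,g_3\Big)\right], \tag{5.2}$$

where $g_2=(6b+15)/4$ and $g_3=-(b^2+14b+22)/16$.

**For $n=1$ and $2\alpha\notin\mathbb Z$**, write $\alpha=p/q$ in lowest terms, so that $q\geq 3$. The curve here is a quotient of a Fermat curve. The elliptic factors of such curves are known from the work of Koblitz and Aoki [13], and the sporadic denominators come from that theory. We give a direct argument.

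On $X:y^2=1+u^q$ put $\omega_j=u^{j-1}du/y$, so that $\omega=q\,\omega_p$. Let $\mathcal R(u,y)=(\xi u,y)$, with $\xi=e^{2\pi i/q}$. Lift the arc of the unit circle between two adjacent roots to a cycle $\gamma_0$. The cycles $\gamma_l=\mathcal R^l\gamma_0$ generate $H_1(X,\mathbb Z)$.

For $j$ prime to $q$, the form $\omega_j$ has no residues. It is not exact: a primitive could be averaged to the form $u^jh(u^q)/y$, and this would give $\mathcal E(qh)=1$, contrary to Lemma 3. Its periods are therefore

$$\omega_j(\gamma_l)=\Pi_j\,\xi^{jl},\qquad \Pi_j\ne0. \tag{5.3}$$

It is holomorphic exactly when $j$ belongs to

$$S=\{j:\ 0<j<q/2,\ \gcd(j,q)=1\}.$$

For $q=3,4,6,8,12,20,24$, inspection shows that $S$ is a subgroup of index two in $(\mathbb Z/q)^\times$. Its fixed field $\mathbb K\subset\mathbb Q(\xi)$ is imaginary quadratic. The periods of

$$g=\int\sum_{j\in S}\omega_j/\Pi_j$$

are the traces of the $\xi^l$ to $\mathbb K$, so they lie in the ring of integers $\mathcal O_{\mathbb K}$. For the lattice $\mathcal O_{\mathbb K}$, the function $\wp(g)$ is thus rational on $X$. Put $g_l=g\circ\mathcal R^l$. Fourier inversion gives

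$$\int\omega=\Pi_p\sum_{l=0}^{q-1}\xi^{-pl}g_l+{\rm const}\qquad(p\in S), \tag{5.4}$$

and each $g_l$ is $\wp^{-1}$ of an algebraic function.

For any other $p$ prime to $q$, (5.3) shows that the class of $\omega_p$ is proportional to that of $\omega_j$ or $\overline{\omega_j}$ for some $j\in S$. It is therefore a combination of the classes of $dg_l$ and $\wp(g_l)\,dg_l$. So $\int\omega$ is an algebraic function plus a combination of the $g_l$ and $\zeta(g_l)$.

In particular, (5.4) gives the comoving distance for $w=-\frac{10}9$, where $\alpha=\frac3{20}$ and the lattice is $\mathbb Z[\sqrt{-5}]$. It also gives it for $w=-\frac45$, where $\alpha=\frac5{24}$ and the lattice is $\mathbb Z[\sqrt{-6}]$.

## 6 FRLW models with no solution in closed form

The incommensurable case of Theorem 1 is Lemma 4 with $x=\log a$. Suppose now that the exponents are commensurable, the densities are generic, and (4.1) is solvable. Write $\alpha=p/q$ and $z=u^q$. Then $\omega$ is a multiple of $u^{p-1}du/y$ on the curve $y^2=P_b(u^q)$. After adjoining $u$ and $y$ to the closed-form field, Lemma 2 shows that $\omega$ is reducible.

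**For $n=1$**, we may assume $2\alpha\notin\mathbb Z$ and use the notation of (5.3). The classes $e_j=[\omega_j]/\Pi_j$, for $j\in(\mathbb Z/q)^\times$, are Galois conjugate. Write $x\mapsto x^{(j)}$ for the automorphism $\xi\mapsto\xi^j$. Then

$$V(\omega)=\Big\{\sum_jx^{(j)}e_j:\ x\in\mathbb Q(\xi)\Big\}. \tag{6.1}$$

The class $e_j$ is holomorphic for $j\in S$ and antiholomorphic for $j\in-S$, so $V(\omega)$ is a Hodge structure.

By (3.1) and semisimplicity, it contains a two-dimensional Hodge substructure. Let this be spanned by the classes $v_1,v_2$ attached to $x_1,x_2$. For some nonreal $t$, the class $v_1-tv_2$ is antiholomorphic. Thus $(x_1/x_2)^{(j)}$ equals $t$ for $j\in S$, and equals $\bar t$ for $j\in-S$. Since $1\in S$, the set $S$ is the stabilizer of $x_1/x_2$, and so it is a subgroup.

For every $q\ge3$ other than $3,4,6,8,12,20,24$, the following table gives two elements of $S$ whose product modulo $q$ lies between $q/2$ and $q$.

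| $q$ | two elements of $S$ | product mod $q$ |
|---|---|---|
| odd, $q\ge5$ | $2,\ (q-1)/2$ | $q-1$ |
| $2h$, $h\ge5$ odd | $h-2,\ h-2$ | $h+4$ |
| $4h$, $h\ge7$, $h\equiv3 \pmod 4$ | $h+2,\ h+2$ | $3h+4$ |
| $4h$, $h\ge9$, $h\equiv1\pmod 4$ | $h+2,\ h+4$ | $3h+8$ |
| $8h$, $h\ge5$ odd | $2h+1$, and $j\in\{h+2,h+4\}$ with $j\equiv3\pmod 4$ | $6h+j$ |
| $16h$ | $4h+1,\ 4h+1$ | $8h+1$ |

This proves Theorem 1 for $n=1$.

**For $n\ge2$**, take $q$ even, with $p/q$ not necessarily in lowest terms. Put $N=qn$ and $\lambda=e^{2\pi i\alpha}$. Let $\mathcal B\subset\mathbb C^{r-2}$ be the set of $b$ for which $P_b$ has simple roots. Over $\mathcal B$ consider the curves $X_b:y^2=P_b(u^q)$ with the forms $\omega_b=u^{p-1}du/y$. Let $X_b^\circ$ omit the points over $u=0,\infty$.

The base curve $X_0$ is $y^2=1+u^N$. Let $\gamma_0$ lift the arc from $e^{-i\pi/N}$ to $e^{i\pi/N}$. Let $\gamma_j$, for $j\in\mathbb Z/N$, be its image under $u\mapsto e^{2\pi ij/N}u$. These cycles span $H_1(X_0)$. Choose a common sign for their Poincaré duals $\gamma_j^*$ so that

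$$\gamma_j^*(\gamma_{j-1})=1,\qquad\gamma_j^*(\gamma_{j+1})=-1,$$

with all other values zero. Define operators on $H^1(X_0^\circ,\mathbb Q)$ by

$$\mathcal N_i\phi=\sum_{j\equiv i\ (n)}\phi(\gamma_j)\,\gamma_j^*.$$

The cycles in each sum are disjoint, so $\mathcal N_i^2=0$.

*Step 1: the monodromy group contains $1\pm\mathcal N_i$.* The braids needed here are known from the theorem of Esterov and Lang [14], which extends Libgober's result on trinomials. We construct them directly.

Fix an exponent $k=k_j$ with $0<k<n$, and consider $1-tz^k+z^n$ for $t\ge0$. A multiple root first occurs at

$$t_0=\frac nk\,z_0^{\,n-k},\qquad z_0=\Big(\frac k{n-k}\Big)^{1/n}.$$

The multiple roots are then the double roots $z_0\epsilon$ with $\epsilon^k=\epsilon^n=1$.

For $t>0$ no root lies on the rays $\arg z=\pm\pi/n$, since the polynomial is nonreal there. At $t=0$, the root $e^{i\pi/n}$ has $d\log z/dt=-e^{ik\pi/n}/n$. So it and its conjugate enter the sector $|\arg z|<\pi/n$. They remain the only roots in that sector, and they meet at $z_0$.

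Near this point of $\mathbb C^{r-2}$, the discriminant has one smooth branch for each $\epsilon$. It is given by the vanishing of a critical value of $P_b$, whose differential is $\sum_j(z_0\epsilon)^{k_j}db_j$. These differentials have the same $k$-component and are distinct, because the $k_j$ have greatest common divisor $1$. The branches are therefore distinct.

A small loop around the branch $\epsilon=1$ alone performs a half twist of the two roots in the sector. Upstairs this is the product of the Dehn twists about the $\gamma_j$ with $j\equiv0\pmod n$. By the Picard–Lefschetz formula it acts as $1\pm\mathcal N_0$. Rotating $z$ by $n$-th roots of unity gives the other $\mathcal N_i$.

As $t\to t_0$, the period $\omega_b(\gamma_0)$ tends to $\pm2\pi i$ times the residue of $\omega_b$ at the node, which is nonzero. So this period does not vanish identically.

*Step 2: choice of $b$.* Identify all the cohomology groups over the universal cover $\widetilde{\mathcal B}$. Let $V$ be the smallest rational subspace whose complexification contains every $[\omega_b]$. It is invariant under monodromy, and hence under the $\mathcal N_i$.

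For a rational subspace $V'$, the condition $[\omega_b]\in V'_{\mathbb C}$ defines a closed analytic subset of $\widetilde{\mathcal B}$. For a rational plane $W\subset H^1(X_0,\mathbb Q)$, so does the condition $W_{\mathbb C}\cap H^{1,0}\ne0$, which says that $W$ is a Hodge substructure. There are countably many such subsets. Choose $b$ with algebraically independent coordinates and outside all the proper ones. Then:

- $V(\omega_b)=V$;
- every plane that is a Hodge substructure at $b$ is one everywhere on $\widetilde{\mathcal B}$.

Any two algebraically independent tuples are conjugate under an automorphism of $\mathbb C$. So $\omega_b$ is reducible for this $b$ as well, and (3.1) holds.

*Step 3: each $\mathcal N_i$ preserves each two-dimensional Hodge substructure $W$ at $b$.* By Step 2, $(1+m\mathcal N_i)W$ is a Hodge substructure at $b$ for every integer $m$. Let $\pi_W$ be the projection onto $W$ that is orthogonal for the intersection form. The corresponding projection onto $(1+m\mathcal N_i)W$ is

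$$(1+m\mathcal N_i)\,\pi_W\,(1-m\mathcal N_i).$$

It is also orthogonal for the positive definite Hodge inner product at $b$, so its norm is $1$. A bounded polynomial in $m$ is constant. Hence $\mathcal N_i$ commutes with $\pi_W$.

Thus $H_{\rm ell}(X_b)$ is a direct sum of rational planes, each invariant under all the $\mathcal N_i$.

*Step 4: linear algebra.* Put

$$v_i=\sum_{m=0}^{q-1}\lambda^m\gamma^*_{i+mn},\qquad \mathcal U={\rm span}(v_0,\dots,v_{n-1}).$$

The classes $\omega_b$ and $v_i$ satisfy $\phi(\gamma_{j+n})=\lambda\,\phi(\gamma_j)$. For any such class,

$$\mathcal N_i\phi=\phi(\gamma_i)\,v_i. \tag{6.2}$$

Since $\omega_b(\gamma_0)\not\equiv0$, we get $v_0\in V_{\mathbb C}$. By (3.1), $v_0\in H_{\rm ell}(X_b)_{\mathbb C}$.

Let $n=2$ and $\lambda\neq1$. Then $v_0(\gamma_1)=\lambda-1$ and $v_1(\gamma_0)=1-\lambda^{-1}$. So $v_0\ne0$, $v_1\in V_{\mathbb C}$, and

$$\mathcal N_0\mathcal N_1v_0=(2\cos2\pi\alpha-2)\,v_0.$$

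On each plane of Step 3, $\mathcal N_0\mathcal N_1$ is rational of rank at most one, so its eigenvalues are rational. Thus $\cos2\pi\alpha\in\mathbb Q$. The denominator of $\alpha$ is therefore $1,2,3,4$ or $6$.

Let $n\ge3$. Then $v_i(\gamma_{i+1})=-1$, so (6.2) gives $\mathcal U\subset V_{\mathbb C}$, and hence $\mathcal U\subset H_{\rm ell}(X_b)_{\mathbb C}$. Every nonzero element of $\mathcal U$ is nonzero on some $\gamma_i$. By (6.2), an invariant subspace containing it contains $v_i$, then $v_{i+1}$, and so on. Thus $\mathcal U$ is irreducible under the $\mathcal N_i$, and Step 3 gives $\dim\mathcal U\le2$.

On the other hand, for each $\mu$ with $\mu^n=\lambda$, the class $\sum_{i=0}^{n-1}\mu^iv_i$ takes the value $(\mu-\mu^{-1})\mu^j$ on $\gamma_j$. These classes are independent for distinct $\mu\ne\pm1$. So for every $n\geq2$,

$$\dim\mathcal U\ge n-\#\{\mu=\pm1:\ \mu^n=\lambda\}. \tag{6.3}$$

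For $n\ge3$ this leaves only $n=3$ with $\lambda=\pm1$, and $n=4$ with $\lambda=1$. Theorem 1 is proved. ∎

## 7 FRLW and Weierstrass elliptic functions

We now prove Theorem 2.

In case 1, $z=a^\varepsilon$ satisfies

$$(dz/dT)^2=\varepsilon^2\sum_jc_jz^{2+m_j/\varepsilon}.$$

The right side is a polynomial of degree at most four. So $z(T)$ is given by the Weierstrass formula [1, (6.6)] or is elementary. In case 2, $dT$ is a multiple of $z^{i-1}dz/\sqrt{1+z}$, with $z$ proportional to $a^{-\varepsilon}$. So $z$ is an algebraic function of $T$.

Conversely, let $a(T)$ be in closed form. By Theorem 1 the exponents are commensurable and $(n,\alpha)$ is in the table. We first show that, on the curve $X$ of section 6, the form $\omega$ is of one of three types:

- (i) exact;
- (ii) a constant multiple of $dh/h$;
- (iii) the pull-back of a holomorphic form on an elliptic curve.

This trichotomy is known for autonomous equations [15], and we recall the argument. Every transcendental step $K\subset K(g)$ of the tower, including $\mathbb C\subset\mathbb C(T)$, adjoins a point $g$ of $\mathbb C$, of $\mathbb C^*$ or of an elliptic curve. The invariant form $\varpi$ of that group satisfies $(g^*\varpi)(D)\in K$, where $D=d/dT$.

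Take the first step after which $u$ is algebraic. The differentials of $K(g,u,y)/K$ form a one-dimensional space. In it, $\omega$ and $g^*\varpi$ are nonzero and are killed by the Lie derivative along $D$, so their ratio is constant. This is an identity on a finite cover of $X$ defined over an algebraic closure of $K$. Specialize it to $\mathbb C$, and sum $g$ over the sheets of the cover using the group law. This gives (i), (ii) or (iii).

In types (i) and (ii), $V(\omega)\cap H^1(X,\mathbb Q)=0$. In type (iii), $\dim V(\omega)\le2$ and $\omega$ is holomorphic, which means $0<\alpha<n/2$. The types are preserved by automorphisms of $\mathbb C$, so we may take $b$ as in Step 2.

**For $n=1$ and $2\alpha\notin\mathbb Z$**, (6.1) forces type (iii) and $[\mathbb Q(\xi):\mathbb Q]=2$. Hence $\alpha\in\{\frac16,\frac14,\frac13\}$.

**For $n\ge3$, or $n=2$ and $\alpha\notin\mathbb Z$**, we have $\mathcal U\subset V_{\mathbb C}$, and $\dim\mathcal U\ge2$ by (6.3). This forces type (iii). If $\lambda\ne\pm1$, then $\mathcal U$ and its complex conjugate lie in different eigenspaces, so $\dim V\ge4$, which is impossible. Thus $2\alpha\in\mathbb Z$, and $(n,\alpha)$ is one of $(2,\frac12)$, $(3,\frac12)$, $(3,1)$, $(4,1)$.

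**In the remaining cases**, the substitution $z\mapsto1/z$ replaces $\alpha$ by $n/2-\alpha$. So we may assume that $\alpha\in\mathbb Z$, with $\alpha\le1$ if $n=2$. If $\alpha<0$, then $\omega$ has a multiple pole at $u=0$. Its residue is proportional to the coefficient of $z^{-\alpha}$ in $P_b^{-1/2}$. This is a nonzero binomial coefficient for $n=1$. For $n=2$ it is a Legendre polynomial evaluated at the transcendental number $-b/2$, and so is again nonzero. All three types are then excluded. We are left with $n=2$ and $\alpha\in\{0,1\}$, or $n=1$ and $\alpha\ge0$.

Since $m_j=\delta(k_j-2\alpha)$, the pairs with $n=1$ and $\alpha$ a positive integer give case 2. All the other pairs found give case 1. ∎

## 8 Summary

We considered the FRLW equation with any number of fluids of constant equation of state, in any dimension and in any time $dT=a^{-\beta}dt$. For generic densities, the two numbers $n$ and $\alpha$ decide whether it can be solved by elliptic and theta functions. Incommensurable exponents never allow such a solution.

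Beyond the models that are visibly elliptic or elementary, the solvable ones are the two-term models of (5.3)–(5.4) and the three-term models of (5.1). The scale factor is itself an explicit function of time only when a power of it satisfies the quartic equation used in [1], or in one algebraic family.

We have not determined the special densities at which a model outside the table becomes solvable. Theorem 1 confines them to a countable union of algebraic hypersurfaces. For three-term models, it shows that the single invariant $b$ must then be an algebraic number.
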